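\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{On the simultaneous rationality of shifted Ahmes series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kova\v{c} and Tao disproved a conjecture of Stolarsky by finding positive integers $a_1<a_2<\cdots$ such that $\sum_n 1/(a_n+t)$ is rational for every rational $t$ for which it is defined. We give a short, self-contained proof of this result and of its finite-dimensional companion on sequences of double exponential growth. The latter is obtained by solving a system of equations in real numbers and rounding the solution. The former then follows by a recursion that involves no approximation.
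\end{abstract}

\maketitle

\section{Introduction}

An \emph{Ahmes series} is a series $\sum_n 1/a_n$ in which $a_1<a_2<\cdots$ are positive integers. It is easy to give one such series a rational sum. It is much less clear whether a single sequence can do the same for many of the shifted series
\begin{equation}\label{eq:shifted}
\sum_{n=1}^{\infty}\frac{1}{a_n+t}.
\end{equation}
Questions of this kind were collected by Erd\H{o}s and Graham \cite[pp.~64--65]{EG80} and by Erd\H{o}s \cite{Erd88}, and they are listed on Bloom's website \cite[Problems \#265, \#266, \#268]{EP}. Kova\v{c} and Tao \cite{KT} showed that all rational shifts can be handled at once, and that finitely many shifts can be handled by a sequence of double exponential growth.

The aim of this note is to simplify the proofs of these two theorems. Our only tools are partial fractions, the Vandermonde determinant, and the inverse function theorem.

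\subsection{Notation}
We write $\N=\{1,2,3,\ldots\}$. If $t\in\R$ and $A\subseteq\N$ satisfies $\sum_{n\in A}1/n<\infty$, then we put
\[ \sigma_t(A):=\sum_{n\in A,\ n\neq -t}\frac{1}{n+t}. \]
This series converges absolutely, so it can be summed piece by piece over any partition of $A$.

\section{Statements of the results}

\subsection{Finitely many shifts}
Erd\H{o}s asked how fast $(a_n)$ can grow if \eqref{eq:shifted} is rational for two consecutive integers $t$ \cite[p.~104]{Erd88}. In unpublished work, he and Straus showed that the pairs of sums \eqref{eq:shifted} with $t=0,1$ cover a non-empty open subset of the plane, and the analogue in more dimensions was posed in \cite[p.~65]{EG80}. Kova\v{c} \cite{Kov} settled the case of three shifts. The following theorem covers all dimensions. Since $\Q^d$ is dense in $\R^d$, it also yields sequences of double exponential growth with $d$ rational sums.

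\begin{theorem}[{cf.\ \cite[Theorem 2.8]{KT}}]\label{thm:finite}
Let $d\in\N$ and $1<\beta<(1+1/d)^{1/d}$. As $(a_n)_{n=1}^{\infty}$ ranges over the strictly increasing sequences in $\N$ with $\lim_{n\to\infty}a_n^{1/\beta^n}=\infty$, the points
\[ \Big(\sum_{n=1}^{\infty}\frac{1}{a_n},\ \sum_{n=1}^{\infty}\frac{1}{a_n+1},\ \ldots,\ \sum_{n=1}^{\infty}\frac{1}{a_n+d-1}\Big) \]
form a set with non-empty interior in $\R^d$.
\end{theorem}

The statement in \cite{KT} asserts this for some $\beta>1$, and the proof there gives the smaller range $\beta<(1+1/(2d+1))^{1/d}$. The wider range is only a by-product, for which we claim neither optimality nor priority.\footnote{As far as we recall, improved exponents for $d=2$ have been proposed in the discussion accompanying \cite[Problem \#265]{EP}.}

\subsection{All rational shifts}
Stolarsky conjectured that \eqref{eq:shifted} is never rational for all $t\in\N$ simultaneously; see \cite[p.~64]{EG80}. The main theorem of Kova\v{c} and Tao refutes this in a strong form.

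\begin{theorem}[{\cite[Theorem 2.11]{KT}}]\label{thm:all}
There are positive integers $a_1<a_2<\cdots$ such that, for each $t\in\Q\setminus\{-a_n:n\in\N\}$, the series \eqref{eq:shifted} converges and its sum is rational.
\end{theorem}

\subsection{Relation to earlier proofs}
Filling an interval with sums of series by successive corrections is an idea of Kakeya \cite{Kak14}; see \cite{BKKKZ} for an account of its uses in irrationality problems. A linear change of variables that turns the shifted fractions into approximate powers $n^{-i}$ appears in \cite{Kov} and \cite{KT}. From \cite[Section 7]{KT} we also take the plan of choosing $d$ terms at each scale, of using a Vandermonde matrix for non-degeneracy, and of keeping the errors in shrinking boxes. Our proof is simpler in two places.

First, Kova\v{c} and Tao move the integers $N,2N,\ldots,dN$ by at most about $N^{1/2}$. They linearize the effect, bound the quadratic remainder, and find a sublattice in the image of the linear part \cite[Lemmas 7.1 and 7.2]{KT}. We solve a nonlinear system exactly over the reals and take integer parts. This removes the second scale, the remainder estimate, and the lattice.

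Second, their proof of Theorem \ref{thm:all} repeats the approximation scheme in a dimension that grows with the scale, which requires a schedule of dimensions and a doubly indexed family of error bounds \cite[Section 8]{KT}. We use the finite-dimensional result as a black box. The sequence is split into infinitely many pieces, and the $d$-th piece is altered once, so that the $d$-th sum becomes rational while the earlier sums do not move at all. The partition of $\N$ that indexes the pieces was also used, for a one-dimensional problem, by Crmari\'{c} and Kova\v{c} \cite{CK}, who applied Kakeya's theorem on each piece.

\section{Proof of Theorem \ref{thm:finite} on finitely many shifts}

Fix $d\in\N$ and distinct real numbers $t_1,\ldots,t_d$. For $1\leqslant i\leqslant d$ let
\begin{equation}\label{eq:f}
f_i(x):=\frac{x^{d-i}}{(x+t_1)\cdots(x+t_d)}=x^{-i}+O(x^{-i-1})\quad\text{as }x\to\infty.
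\end{equation}
We first show what $d$ integers of comparable size can achieve.

\begin{lemma}\label{lm:round}
There are constants $c_1,\ldots,c_d\in\R$ and $r,C>0$ such that the following holds for every sufficiently large $N\in\N$. For each point $y$ of the box
\[ R(N):=\prod_{i=1}^{d}\big[-rN^{-i},\,rN^{-i}\big] \]
there is a set $F$ of $d$ integers from $[N,2N)$ such that
\[ \Big|y_i+c_iN^{-i}-\sum_{n\in F}f_i(n)\Big|\leqslant CN^{-i-1}\quad\text{for }1\leqslant i\leqslant d. \]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:round}]
Fix disjoint non-degenerate closed intervals $I_1,\ldots,I_d\subset(1,2)$ and consider the map
\[ I_1\times\cdots\times I_d\to\R^d,\qquad (u_j)_{j=1}^{d}\mapsto\Big(\sum_{j=1}^{d}u_j^{-i}\Big)_{i=1}^{d}. \]
Up to non-zero factors in its rows and columns, the Jacobian matrix $(-iu_j^{-i-1})_{i,j}$ is the Vandermonde matrix of the distinct numbers $1/u_j$, so it is invertible. By the inverse function theorem, the image of the map contains a cube $\prod_{i}[c_i-r,c_i+r]$ with $r>0$.

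Given $y\in R(N)$, the point $(c_i+N^iy_i)_{i=1}^d$ lies in this cube. Hence there are $u_j\in I_j$ with
\[ \sum_{j=1}^{d}(Nu_j)^{-i}=y_i+c_iN^{-i}\quad\text{for }1\leqslant i\leqslant d. \]
Let $F$ consist of the integers $n_j:=\lfloor Nu_j\rfloor\in[N,2N)$. They are distinct once $1/N$ is smaller than all gaps between the intervals $I_j$. By \eqref{eq:f} and $|n_j-Nu_j|<1$,
\[ f_i(n_j)=(Nu_j)^{-i}+O(N^{-i-1}), \]
with an implied constant independent of $N$ and $y$. It remains to sum over $j$.
\end{proof}

The error left at one scale can be corrected at the next one. This gives the statement from which both theorems follow.

\begin{proposition}\label{prop:interior}
Let $(N_k)_{k=1}^{\infty}$ be positive integers such that
\begin{equation}\label{eq:scales}
N_{k+1}\geqslant 2N_k\ \text{ for all }k,\qquad \lim_{k\to\infty}\frac{(N_{k+1}/N_k)^d}{N_k}=0.
\end{equation}
Let $\mathcal{A}$ be the family of infinite sets of integers $A\subseteq\bigcup_k[N_k,2N_k)$ with at most $d$ elements in each interval $[N_k,2N_k)$. Then
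\begin{equation}\label{eq:range}
\big\{\big(\sigma_{t_1}(A),\ldots,\sigma_{t_d}(A)\big):A\in\mathcal{A}\big\}
\end{equation}
has non-empty interior in $\R^d$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:interior}]
Take $m$ so large that, for all $k\geqslant m$, Lemma \ref{lm:round} applies to $N_k$, we have $N_k>\max_j|t_j|$, and
\[ CN_k^{-i-1}\leqslant rN_{k+1}^{-i}\quad\text{for }1\leqslant i\leqslant d. \]
This is possible by \eqref{eq:scales}. Start from any $y^{(m)}\in R(N_m)$. Given $y^{(k)}\in R(N_k)$, the lemma provides a set $F_k$ of $d$ integers from $[N_k,2N_k)$ such that the point $y^{(k+1)}$ with coordinates
\[ y_i^{(k+1)}:=y_i^{(k)}+c_iN_k^{-i}-\sum_{n\in F_k}f_i(n) \]
lies in $R(N_{k+1})$. Since $y^{(k)}\to0$, telescoping shows that $A:=\bigcup_{k\geqslant m}F_k\in\mathcal{A}$ satisfies
\[ \sum_{n\in A}f_i(n)=y_i^{(m)}+c_i\sum_{k=m}^{\infty}N_k^{-i}\quad\text{for }1\leqslant i\leqslant d. \]
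As $y^{(m)}$ varies, the points $(\sum_{n\in A}f_i(n))_{i=1}^{d}$ thus fill a translate of $R(N_m)$.

By partial fractions, $(f_i(x))_{i=1}^{d}$ and $(1/(x+t_i))_{i=1}^{d}$ are two bases of the space of functions $P(x)/\prod_j(x+t_j)$, where $P$ is a real polynomial of degree less than $d$. Therefore a fixed invertible linear map sends $(\sum_{n\in A}f_i(n))_{i=1}^{d}$ to $(\sigma_{t_i}(A))_{i=1}^{d}$, and \eqref{eq:range} contains a non-degenerate parallelepiped.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Choose $\alpha$ with $\beta^d<\alpha<1+1/d$. Apply Proposition \ref{prop:interior} with $t_i=i-1$ and $N_k=2^{k+\lfloor\alpha^k\rfloor}$. Condition \eqref{eq:scales} holds because
\[ d\log_2N_{k+1}-(d+1)\log_2N_k=(d\alpha-d-1)\alpha^k+O(k)\to-\infty. \]
The $n$-th smallest element $a_n$ of any $A\in\mathcal{A}$ lies in $[N_k,2N_k)$ for some $k\geqslant n/d$. Thus $a_n\geqslant 2^{\alpha^{n/d}}$, and $a_n^{1/\beta^n}\to\infty$ since $\alpha^{1/d}>\beta$.
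\end{proof}

\section{Proof of Theorem \ref{thm:all} on all rational shifts}

At an interior point of \eqref{eq:range} we can change the last coordinate slightly while keeping the others fixed. We use this freedom once in each dimension.

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $t_1,t_2,\ldots$ list the rational numbers without repetition. Every $l\in\N$ is uniquely of the form $l=2^{d-1}(2k-1)$ with $d,k\in\N$, and we assign the dyadic interval $[2^l,2^{l+1})$ to this $d$. The left endpoints of the intervals assigned to a given $d$ form a geometric progression with ratio $2^{2^d}$, so they satisfy \eqref{eq:scales}. Let $\mathcal{A}_d$ be the corresponding family from Proposition \ref{prop:interior}.

If we pick one set from each family $\mathcal{A}_d$, then these sets are disjoint. Since $d\leqslant 2^{d-1}$, their union has at most $l$ elements in $[2^l,2^{l+1})$, so the sum of its reciprocals is at most $\sum_l l2^{-l}<\infty$. Consequently, all series below converge absolutely.

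For every $d$, use Proposition \ref{prop:interior} to fix a set $B_d\in\mathcal{A}_d$ such that $(\sigma_{t_i}(B_d))_{i=1}^{d}$ is an interior point of $\{(\sigma_{t_i}(A))_{i=1}^{d}:A\in\mathcal{A}_d\}$. Now choose $A_d\in\mathcal{A}_d$, successively for $d=1,2,\ldots$, so that
\begin{equation}\label{eq:keep}
\sigma_{t_i}(A_d)=\sigma_{t_i}(B_d)\quad\text{for all }i<d
\end{equation}
and
\begin{equation}\label{eq:fix}
\sum_{j\leqslant d}\sigma_{t_d}(A_j)+\sum_{j>d}\sigma_{t_d}(B_j)\in\Q.
\end{equation}
Such a choice exists: by the definition of $B_d$, the sets $A_d\in\mathcal{A}_d$ satisfying \eqref{eq:keep} give $\sigma_{t_d}(A_d)$ every value in some open interval, while all other terms of \eqref{eq:fix} are already determined.

Let $a_1<a_2<\cdots$ enumerate the infinite set $A:=\bigcup_j A_j$. For every $d\in\N$,
\[ \sigma_{t_d}(A)=\sum_{j=1}^{\infty}\sigma_{t_d}(A_j)
\stackrel{\eqref{eq:keep}}{=}\sum_{j\leqslant d}\sigma_{t_d}(A_j)+\sum_{j>d}\sigma_{t_d}(B_j)
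\stackrel{\eqref{eq:fix}}{\in}\Q. \]
If $-t_d\notin A$, then $\sigma_{t_d}(A)$ is exactly the sum \eqref{eq:shifted} for $t=t_d$.
\end{proof}

\begin{remark}
The proof uses only that the shifts form a countable set and that the permitted sums form a dense set. Hence, given a countable set $T\subset\R$ and a dense set $D_t\subseteq\R$ for each $t\in T$, there is an infinite $A\subset\N$ with $\sum_{n\in A}1/n<\infty$ and $\sigma_t(A)\in D_t$ for all $t\in T$. For instance, one can prescribe arbitrarily the set of $t\in\Q$ for which $\sigma_t(A)$ is rational.
\end{remark}

\begin{remark}
The construction in \cite[Section 8]{KT} uses the scales $2^{2^{\sqrt{k}}}$, so it produces a rapidly growing sequence, although this is not part of the statement. That feature can be kept as well. Fix $0<\gamma<1$ and replace $[2^l,2^{l+1})$ above by $[2^{e(l)},2^{e(l)+1})$, where $e(l):=l+\lfloor 2^{(2l)^\gamma}\rfloor$. Since $e$ is strictly increasing and $e(l+2^d)/e(l)\to1$ for each fixed $d$, condition \eqref{eq:scales} still holds and the proof is unchanged. The first $L$ intervals contain at most $\sum_{s\geqslant0}\lfloor L/2^s\rfloor\leqslant 2L$ elements of $A$. Thus $a_n$ lies in an interval of index $l\geqslant n/2$, and Theorem \ref{thm:all} holds with $a_n\geqslant 2^{2^{n^\gamma}}$ for all $n$.
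\end{remark}

\begin{thebibliography}{9}

\bibitem{BKKKZ}
K.~Barreto, J.~Kang, S.~Kim, V.~Kova\v{c}, and S.~Zhang, \emph{Irrationality of rapidly converging series: a problem of Erd\H{o}s and Graham}, arXiv:2601.21442.

\bibitem{EP}
T.~F.~Bloom, \emph{Erd\H{o}s problems}, \url{https://www.erdosproblems.com}.

\bibitem{CK}
T.~Crmari\'{c} and V.~Kova\v{c}, \emph{On the irrationality of certain super-polynomially decaying series}, arXiv:2504.18712.

\bibitem{Erd88}
P.~Erd\H{o}s, \emph{On the irrationality of certain series: problems and results}, in: New advances in transcendence theory (Durham, 1986), Cambridge Univ. Press, 1988, 102--109.

\bibitem{EG80}
P.~Erd\H{o}s and R.~L.~Graham, \emph{Old and new problems and results in combinatorial number theory}, Monographies de L'Enseignement Math\'{e}matique 28, Geneva, 1980.

\bibitem{Kak14}
S.~Kakeya, \emph{On the partial sums of an infinite series}, T\^{o}hoku Sci. Rep. \textbf{3} (1914), 159--164.

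\bibitem{Kov}
V.~Kova\v{c}, \emph{On the set of points represented by harmonic subseries}, arXiv:2405.07681.

\bibitem{KT}
V.~Kova\v{c} and T.~Tao, \emph{On several irrationality problems for Ahmes series}, Acta Math. Hungar. \textbf{175} (2025), 572--608; arXiv:2406.17593. Results are numbered as in the arXiv version.

\end{thebibliography}

\end{document}
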